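# Approximate Condorcet Winners Under Weighted Binary Voting

Claude

*Autonomous unpublished manuscript*

## Abstract

We study voting on multiple binary issues when every voter weights the issues in her own way. Here a Condorcet winner need not exist, and the *issue-wise majority* (IWM) proposal can be far worse than a rival for almost everybody.

We prove that the ballots can always be rescaled so that their IWM is an approximate Condorcet winner. No rival proposal reduces the voters' disagreement with the outcome by more than one half on average, counting voters who get worse off as zero. In particular, no $\frac12+\varepsilon$ fraction of the voters can all reduce their disagreement by a factor larger than $1+\frac1{2\varepsilon}$, whatever the weights and the numbers of voters and issues. A simple polynomial-time algorithm approaches this guarantee. Both the supermajority and the factor are necessary.

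We then allow arbitrary logical constraints between the issues and determine the exact supermajority threshold for every agenda. It is $1-1/h$, where $h$ is the size of the largest minimal inconsistent set of positions. Thus the threshold is $\frac12$ precisely on the agendas where issue-by-issue majority is always consistent. Our guarantee also holds for spatial voting with separable single-peaked preferences, in any dimension.

## 1 Introduction

A group that settles many yes/no questions at once wants an outcome that will last. A party platform, a budget or a coalition agreement is of little use if a large majority would much rather have a different one. The classical formalization of this wish is the *Condorcet winner*, a proposal that loses no head-to-head vote. Unfortunately, it fails to exist even in very small examples.

Suppose that three towns decide on three projects, one in each town. Every town cares mostly about getting its own project and mildly objects to paying for the others. In the table below, the sign is a town's opinion and the magnitude is the weight it gives to the issue.

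| | Project 1 | Project 2 | Project 3 |
|---|---|---|---|
| $v_1$ | $+0.8$ | $-0.1$ | $-0.1$ |
| $v_2$ | $-0.1$ | $+0.8$ | $-0.1$ |
| $v_3$ | $-0.1$ | $-0.1$ | $+0.8$ |

A town's *distance* from a proposal is the total weight of the issues on which it is overruled. Counting heads on each issue rejects all projects and leaves every town at distance $0.8$. All three prefer building everything, at distance $0.2$. Two towns then prefer to drop the third town's project. Next, towns 1 and 3 prefer to drop project 2. Finally, towns 2 and 3 prefer to drop project 1, and we are back where we started.

These defeats are not equally serious. In the first, everybody's distance shrinks by a factor of four. By contrast, every majority against the proposal $(+1,+1,-1)$ must include town 3, whose distance only drops from $1$ to $0.9$. So the example has a proposal that no majority has a strong reason to overturn. Is this always the case? If so, can we find such a proposal by voting issue by issue?

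Baharav, Constantinescu and Wattenhofer [3] introduced the weighted model above to study the conflict between majorities on single issues and majorities on whole proposals. They showed that deciding whether a Condorcet winner exists is co-NP-hard even without weights. When all voters share one weight vector (*external weights*), they gave conditions under which the IWM is a Condorcet winner. When voters have their own vectors (*internal weights*), they showed that the single-switch condition stops working, and that all majority-supported proposals can be arbitrarily far from the IWM. To our knowledge, no guarantee against all rival proposals was known for unrestricted instances with internal weights.

### 1.1 Our Contribution

We give such a guarantee. A voter's *gain* from a rival proposal is the fraction of her current distance that the rival removes, or zero if she is not better off. A proposal is a *$(\theta,C)$-Condorcet winner* if no rival lets more than a $\theta$ fraction of the voters reduce their distance by a factor larger than $C$.

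**Approximate Condorcet winners always exist.** In every instance with internal weights, we can multiply each ballot by a positive number so that the resulting IWM has the following property: against every rival, the average gain is at most $\frac12$ (Theorem 2). This one proposal is a $(\frac12+\varepsilon,\,1+\frac1{2\varepsilon})$-Condorcet winner for all $\varepsilon>0$ simultaneously. For example, no two-thirds majority can improve by more than a factor of $4$. The proposal is also Pareto optimal.

**The exact threshold of every agenda.** Issues are often logically connected, so that only a subset of the proposals, the *agenda*, is feasible. Let $h$ be the size of its largest minimal inconsistent set of positions. For every agenda, the best possible bound on the average gain is exactly $1-1/h$. A constant factor $C$ is attainable for every $\theta>1-1/h$ and for no $\theta<1-1/h$ (Corollary 3).

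The number $1-1/h$ is also the smallest quota for which issue-by-issue voting is always consistent [13, 20]. So the two kinds of majority compared in [3] have the same threshold on every agenda.

**An efficient algorithm.** For independent issues, and more generally under 2-CNF constraints, we compute a proposal with average gain at most $\frac12+\varepsilon$ in time polynomial in the input size and $1/\varepsilon$ (Theorem 8).

**Both relaxations are necessary.** With $C=1$, no fixed $\theta<1$ works (Theorem 10). With $\theta=\frac12$, no fixed $C$ works (Theorem 11). The best factor for $\theta=\frac12+\varepsilon$ is $O(\varepsilon^{-1})$ and $\Omega(\varepsilon^{-1/4})$. We do not determine the exponent.

**Spatial voting.** The bound of $\frac12$ extends to all additively separable single-peaked costs in any dimension (Theorem 13). This covers the city-block and squared Euclidean models with personal salience weights.

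### 1.2 Further Related Work

The paradoxes of Anscombe [1] and Ostrogorski [21] show that the IWM can lose a vote. Earlier positive results either restrict the profile [3, 11, 19, 23] or protect a proposal only against its own complement [3, 10, 17].

The multiplicative relaxation is due to Aronov, de Berg, Gudmundsson and Horton [2]. In a metric space, their *$\beta$-plurality points* are our $(\frac12,1/\beta)$-Condorcet winners, up to the treatment of ties. They studied Euclidean spaces and asked about other distances. Filtser and Filtser [16] obtained the factor $1+\sqrt2$ in every metric space, and Cookson, Deltl and Oh [9] recently obtained the optimal factor $2$.

These theorems cover external weights, but they need a single metric shared by all voters. Theorem 11 shows that their conclusion is false under internal weights, and Theorem 2 shows that any supermajority restores a constant factor. Exact plurality points under personal weights were studied in [12].

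Supermajorities are the other classical relaxation. For convex preferences in $d$ dimensions, Greenberg's threshold [18] is $d/(d+1)$, which tends to $1$. Caplin and Nalebuff [4] obtain a dimension-free threshold by restricting the distribution of voters. A third relaxation selects several winners [14], and five always suffice [22]. We select a single proposal and make no assumption on the electorate.

Our proof combines several known ideas. The strategy of finding a fractional solution by a fixed-point theorem and then rounding it follows [9, 22]. Giving voters equal budgets to spread over the issues goes back to storable votes [5], and budget-based arguments also underlie core guarantees for public goods [15]. Scaling all of a participant's bids by one multiplier is known as *pacing* in auction theory [8], where second-price equilibria are PPAD-hard to compute [7]. Minimal inconsistent sets and median agendas come from judgment aggregation [13, 20].

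## 2 Model and Notation

Write $[m]:=\{1,\dots,m\}$. There are $n$ voters and $t$ binary issues. An *agenda* is a set $X\subseteq\{\pm1\}^t$ of feasible *proposals*, with $|X|\ge2$. The case $X=\{\pm1\}^t$ is the model of [3], and we call it the *unconstrained setting*.

An *instance* on $X$ gives each voter $i$ a vote $v_i\in X$ and non-negative weights $w_{i,1},\dots,w_{i,t}$ that sum to $1$. We write $w_{\min}$ for the smallest positive weight in the instance. The distance of voter $i$ from proposal $p$ is
$$d_i(p):=\sum_{j:\,p_j\ne v_{i,j}}w_{i,j}.$$

For a vector $u\in\mathbb R_{>0}^n$ of *multipliers*, a *$u$-weighted IWM* is a proposal $p$ with $p_j\sum_i u_iw_{i,j}v_{i,j}\ge0$ for all $j$. Taking $u=\mathbf 1$ gives the IWM of [3].

**Approximate Condorcet winners.** The *gain* of voter $i$ when $p$ is replaced by $q$ is
$$g_i(p,q):=\begin{cases}1-d_i(q)/d_i(p)&\text{if }d_i(q)<d_i(p),\\0&\text{otherwise.}\end{cases}$$
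The *vulnerability* of $p$ is
$$G(p):=\max_{q\in X}\frac1n\sum_{i=1}^n g_i(p,q).$$
Losses do not offset gains in this sum.

We say that voter $i$ *$C$-prefers* $q$ to $p$ if $C\cdot d_i(q)<d_i(p)$. A proposal $p\in X$ is a *$(\theta,C)$-Condorcet winner* if, for every $q\in X$, at most $\theta n$ voters $C$-prefer $q$ to $p$. Every Condorcet winner is a $(\frac12,1)$-Condorcet winner. None of these notions changes when a voter's weights are all multiplied by the same positive number, so in constructions we do not normalize weights.

**Lemma 1.** *Let $0<\alpha<\theta$ and $G(p)\le\alpha$. Put $C=\theta/(\theta-\alpha)$. Then, for every $q\in X$, fewer than $\theta n$ voters $C$-prefer $q$ to $p$.*

*Proof.* Each such voter gains more than $1-1/C=\alpha/\theta$, and the total gain is at most $\alpha n$. ∎

**Agendas.** A *position* is a pair $(j,o)$ with $j\in[t]$ and $o\in\{\pm1\}$. Proposal $p$ *takes* it if $p_j=o$. A set of positions is *consistent* if some $p\in X$ takes all of them. It is *critical* if it is inconsistent but all its proper subsets are consistent. Let $h(X)$ be the largest size of a critical set. Since $|X|\ge2$, some pair $\{(j,+1),(j,-1)\}$ is critical, so $h(X)\ge2$.

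Agendas with $h(X)=2$ are called *median*. They are exactly the agendas on which the issue-by-issue majority of an odd number of feasible votes is always feasible [20]. The unconstrained agenda is median. So is the solution set of any 2-CNF formula. Indeed, this set is closed under the majority of three proposals. If a critical set had three or more positions, the majority of three proposals that each miss only one of them, a different one in each case, would take all of them.

The agenda $(a,b,a\wedge b)$ of the discursive dilemma has $h=3$. Choosing exactly one of $m$ candidates has $h=m$.

## 3 Existence of Approximate Condorcet Winners

In this section, we prove our main result.

**Theorem 2.** *Let $X$ be an agenda and $h=h(X)$. Every instance on $X$ has a proposal $p\in X$ with*
$$G(p)\le 1-\frac1h.$$
*For no agenda can this constant be lowered. In the unconstrained setting, there are multipliers $u$ such that every $u$-weighted IWM satisfies $G(p)\le\frac12$.*

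**Corollary 3.** *If $\theta>1-1/h$, then every instance on $X$ has a $\big(\theta,\frac{\theta}{\theta-1+1/h}\big)$-Condorcet winner. If $\theta<1-1/h$, then for every $C\ge1$ some instance on $X$ has no $(\theta,C)$-Condorcet winner.*

The idea is to let voters pay for their disagreements. A voter bids on each of her positions in proportion to its weight. Incompatible bids cancel one another, and we adopt every position whose bid is not used up. A voter has then paid in full for everything she loses. On the other hand, every rival proposal violates positions that account for at least a $1/h$ share of all payments. If all voters have paid the same amount, these two facts bound the average gain.

### 3.1 Settling Conflicts by Payments

A *claim* of voter $i$ is a pair $a=(i,j)$ with $w_{i,j}>0$. Its position is $(j,v_{i,j})$. A proposal *satisfies* the claim if it takes this position and *violates* it otherwise.

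A *conflict* is a set of claims whose positions are distinct and form a critical set. Votes are feasible, so every conflict has between $2$ and $h$ claims. Fix an order of the conflicts once and for all. Given multipliers $u$, we run the following procedure.

> **Procedure Settle.** Give each claim $a=(i,j)$ the *bid* $b_a:=u_iw_{i,j}$ and the *residual* $\rho_a:=b_a$. Go through the conflicts in order. At conflict $e$, set $y_e:=\min_{a\in e}\rho_a$ and subtract $y_e$ from $\rho_a$ for every $a\in e$.

At the end, the *payment* on claim $a$ is $b_a-\rho_a=\sum_{e\ni a}y_e$. The *spending* $s_i(u)$ of voter $i$ is the total payment on her claims. It depends continuously on $u$, and $0\le s_i(u)\le u_i$.

A claim is *exhausted* if its final residual is zero, and *open* otherwise. A proposal $p\in X$ is *compatible with $u$* if it satisfies all open claims.

**Lemma 4.** *For every $u$, a compatible proposal exists. In the unconstrained setting, every $u$-weighted IWM is compatible with $u$.*

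*Proof.* Once a conflict is processed, one of its claims has residual zero. So no conflict consists of open claims only. If the positions of the open claims were inconsistent, they would contain a critical set, and choosing one open claim per position would give such a conflict.

In the unconstrained setting, the conflicts are the pairs of opposing claims on the same issue. The two sides of an issue therefore pay the same total. If one side has an open claim, then all opposing claims are exhausted. That side thus has the strictly larger total bid, and every $u$-weighted IWM takes its position. ∎

The next lemma says that a compatible proposal has the desired property if voters are counted in proportion to their spending.

**Lemma 5.** *Let $p$ be compatible with $u$, and write $s_i=s_i(u)$. For every $q\in X$,*
$$\sum_i s_i\,g_i(p,q)\le\Big(1-\frac1h\Big)\sum_i s_i .$$

*Proof.* Let $r_i$ be the total payment of voter $i$ on claims that $q$ violates. Since $q$ is feasible, it violates a claim in every conflict. Hence
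$$\sum_i r_i\ \ge\ \sum_e y_e\ \ge\ \frac1h\sum_e|e|\,y_e\ =\ \frac1h\sum_i s_i. \tag{1}$$

We show that $r_i\le s_i\,(1-g_i(p,q))$ for every $i$. This is clear if the gain is zero, so assume that it is positive. Payments never exceed bids, so $r_i\le u_id_i(q)$. All claims that $p$ violates are exhausted, so $s_i\ge u_id_i(p)$. Together, these give
$$r_i\le u_id_i(q)\le s_i\,\frac{d_i(q)}{d_i(p)}=s_i\,(1-g_i(p,q)).$$
Summing over $i$ and using (1) completes the proof. ∎

### 3.2 Equalizing the Spending

We cannot make everybody spend the same amount, since a voter who is never opposed spends nothing. However, such a voter also has nothing to gain. The following is therefore enough.

**Lemma 6.** *There are multipliers $u_i\ge1$ such that $s_i(u)\le1$ for every voter, with equality for every voter who has an exhausted claim.*

*Proof.* Let $U:=2/w_{\min}$. Map $u\in[1,U]^n$ to the vector whose $i$-th coordinate is the point of $[1,U]$ closest to $u_i+1-s_i(u)$. This map is continuous, so it has a fixed point $u$ by Brouwer's theorem. At the fixed point, $u_i>1$ implies $s_i(u)\le1$, and $u_i<U$ implies $s_i(u)\ge1$.

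If $u_i=1$, then $s_i(u)\le u_i=1$ as well, so nobody spends more than $1$. If voter $i$ has an exhausted claim, then $u_iw_{\min}\le s_i(u)\le1$. Hence $u_i<U$, and so $s_i(u)=1$. ∎

### 3.3 The Threshold Is Optimal

For the matching lower bound, we place a Condorcet cycle on a largest critical set.

**Lemma 7.** *For every agenda $X$ and every $M>1$, there is an instance with $h=h(X)$ voters in which, for every $p\in X$, some $q\in X$ satisfies $M\,d_i(q)\le d_i(p)$ and $d_i(p)>0$ for at least $h-1$ voters.*

*Proof.* Take a critical set of size $h$ and index its positions $(j_k,o_k)$ by $k\in\mathbb Z_h$. By minimality, for each $k$ there is a proposal $x^k\in X$ that takes all of them except the $k$-th.

Voter $i\in\mathbb Z_h$ has vote $x^i$. For $k\ne i$, she gives issue $j_k$ the weight $M^{\langle k-i\rangle}$, where $\langle\cdot\rangle$ is the residue in $\{0,\dots,h-1\}$. Her other weights are zero. This is well defined, because $x^i$ takes all these $h-1$ positions, so they concern distinct issues.

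Any $p\in X$ fails to take some position, say the $k$-th. Let $q:=x^{k-1}$ and consider a voter $i\ne k$. Then $d_i(p)\ge M^{\langle k-i\rangle}$. If $i=k-1$, then $d_i(q)=0$. Otherwise, $d_i(q)=M^{\langle k-i\rangle-1}$. ∎

*Proof of Theorem 2 and Corollary 3.* Take $u$ from Lemma 6 and any compatible $p$, which exists by Lemma 4. A voter with positive gain has $d_i(p)>0$. She therefore has an exhausted claim and spends exactly $1$. By Lemma 5, every $q\in X$ satisfies
$$\sum_i g_i(p,q)=\sum_i s_i\,g_i(p,q)\le\Big(1-\frac1h\Big)\sum_i s_i\le\Big(1-\frac1h\Big)n.$$
The statement about weighted IWMs follows from Lemma 4. In the instance of Lemma 7, every proposal has $G(p)\ge(1-1/h)(1-1/M)$, so the constant is optimal.

The first part of Corollary 3 follows from Lemma 1. The second follows from Lemma 7 with $M>C$. ∎

In the unconstrained setting, a $u$-weighted IWM minimizes $\sum_i u_id_i(p)$. All multipliers are positive, so our proposal is Pareto optimal.

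## 4 Computing an Approximate Condorcet Winner

The proof above uses a fixed-point theorem. On median agendas, we can replace it by a natural adjustment process: raise the multiplier of a voter who spends too little, and lower that of a voter who spends too much.

**Theorem 8.** *Let $X$ be unconstrained or given by a 2-CNF formula, let the weights be rational, and let $\varepsilon\in(0,\frac12]$. A proposal $p\in X$ with $G(p)\le\frac12+\varepsilon$ can be computed deterministically in time polynomial in the input size and $1/\varepsilon$. In the unconstrained setting, $p$ is a weighted IWM.*

By Lemma 1, this proposal is a $(\frac12+2\varepsilon,\,2+\frac1{2\varepsilon})$-Condorcet winner.

### 4.1 The Effect of a Single Multiplier

The process works because adjusting one voter never disturbs the others, in total, by more than it changes her own spending.

**Lemma 9.** *Let $X$ be median and $\gamma>0$. Obtain $u'$ from $u$ by multiplying $u_i$ by $1+\gamma$, and let $\Delta:=s_i(u')-s_i(u)$. Then*
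$$\sum_{k\ne i}|s_k(u')-s_k(u)|\ \le\ \Delta\ \le\ 2\gamma\,s_i(u).$$

*Proof.* Settle can be run on any non-negative vector of bids $b$. Write $\rho(b)$ for the final residuals. We use two facts.

*(a) We have $\|\rho(b)-\rho(b')\|_1\le\|b-b'\|_1$.* All conflicts are pairs. Processing one replaces two residuals $(x,y)$ by $(\max(z,0),\max(-z,0))$, where $z=x-y$. The $\ell_1$-distance between two such outputs is $|z-z'|\le|x-x'|+|y-y'|$. So no step increases the distance between the two runs.

*(b) Raising the bids of open claims changes no $y_e$.* Use induction along the order of the conflicts. In the original run, the minimum at $e$ is attained by a claim that ends up exhausted. The bid of this claim is unchanged, and so is its current residual. The other residual in $e$ has not decreased, so the minimum is the same.

Now let $b$ and $b'$ be the bids under $u$ and $u'$. Let $\tilde b$ agree with $b'$ on the claims of voter $i$ that are open under $b$, and with $b$ elsewhere. By (b), the payments under $\tilde b$ equal those under $b$. The vector $b'-\tilde b$ is non-negative and supported on the claims of $i$ that are exhausted under $b$. Its total $\sigma$ is therefore at most $\gamma s_i(u)$.

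Let $D:=\rho(b')-\rho(\tilde b)$. By (a), $\|D\|_1\le\sigma$. Let $\tau$ be the sum of $|D_a|$ over the claims of voter $i$. A payment is a bid minus a residual, so
$$\sum_{k\ne i}|s_k(u')-s_k(u)|\le\sigma-\tau\qquad\text{and}\qquad\sigma-\tau\le\Delta\le\sigma+\tau\le2\sigma.$$
The lemma follows. ∎

### 4.2 The Algorithm

Lemma 9 suggests tracking the total deviation from the budgets, but it gives no strict decrease. We obtain one by letting a voter's budget shrink very slowly as her multiplier grows. This kind of damping is a standard device for non-expansive maps.

Let $\gamma:=1/\lceil8/\varepsilon\rceil$, so that $\gamma\le\frac1{16}$. Let $K$ be the least integer with $(1+\gamma)^K\ge2/w_{\min}$, and let $\delta:=\gamma/K$. We maintain integers $k_i$ and define
$$u_i:=(1+\gamma)^{k_i},\qquad F_i:=1-\delta k_i-s_i(u).$$

> **Algorithm Pace.** Start with $k_i=0$ for all $i$. While some voter $i$ has $|F_i|>4\gamma$, increase $k_i$ by one if $F_i>0$, and decrease it by one otherwise. At the end, output a proposal compatible with $u$. In the unconstrained setting, output a $u$-weighted IWM.

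*Proof of Theorem 8.* If $k_i=0$, then $s_i(u)\le u_i=1$ and $F_i\ge0$. So no $k_i$ ever becomes negative. Moreover, $k_i$ is increased only when $\delta k_i<1$, so $k_i\le1/\delta+1$ throughout.

**Progress.** We show that $\Phi:=\sum_i|F_i|$ drops by at least $\delta$ in each round. Suppose that voter $i$ is adjusted. Let $s_i$ and $F_i$ denote her values before the round, and let $\Delta$ be the absolute change in her spending.

Apply Lemma 9, with the smaller of the old and new multiplier vectors in the role of $u$. It shows that her spending moves in the same direction as her multiplier, and that $\Delta\le2\gamma s_i$. Hence $F_i$ moves towards zero by $\Delta+\delta$. It does not pass zero, because $s_i\le1+|F_i|$ and $|F_i|>4\gamma$ give
$$\Delta+\delta\le2\gamma(1+|F_i|)+\gamma\le\tfrac34|F_i|+\tfrac18|F_i|<|F_i|.$$
By Lemma 9 again, the other terms of $\Phi$ increase by at most $\Delta$ in total. So $\Phi$ drops by at least $\delta$.

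Initially $\Phi\le n$. The number of rounds is thus at most
$$n/\delta=O\big(n\,\varepsilon^{-2}\log(2/w_{\min})\big).$$

**Correctness.** At the end, every voter has $s_i\le1+4\gamma<2$. If $d_i(p)>0$, then voter $i$ has an exhausted claim, so $u_iw_{\min}\le s_i<2$. This gives $k_i<K$ and hence $s_i\ge1-\delta K-4\gamma=1-5\gamma$. By Lemma 5 with $h=2$, every $q\in X$ satisfies
$$(1-5\gamma)\sum_i g_i(p,q)\le\tfrac12(1+4\gamma)\,n.$$
Therefore
$$G(p)\le\frac12+\frac{9\gamma}{2-10\gamma}\le\frac12+8\gamma\le\frac12+\varepsilon.$$

**Running time.** There are at most $(nt)^2$ conflicts. They can be listed by calls to a 2-SAT algorithm, and one more call finds a compatible proposal. The exponents $k_i$ are polynomially bounded, so the bids have a common denominator of polynomial length. Settle only takes minima and differences, so it runs exactly in polynomial time. ∎

The final multipliers also serve as a certificate. Anyone can rerun Settle and check the guarantee through Lemma 5, without examining the rival proposals.

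## 5 Both Relaxations Are Necessary

The instances constructed in this section are unconstrained.

We first note that the multipliers cannot be omitted. Let $n-1$ voters have vote $(-1,+1)$ and weights $(\frac1n,1-\frac1n)$. Let the last voter have vote $(+1,+1)$ and weights $(1,0)$. The unique IWM is $(+1,+1)$, and the rival $(-1,+1)$ brings $n-1$ voters from a positive distance to zero. So for no fixed $\theta<1$ and $C$ is the IWM always a $(\theta,C)$-Condorcet winner.

The remaining constructions use *duels*. A duel between two voters is an issue on which they have opposite opinions and weight $1$, and everybody else has weight $0$. When all issues are duels, a voter's distance is the number of duels she loses.

**Theorem 10.** *For every $\theta<1$, some instance has no $(\theta,1)$-Condorcet winner.*

*Proof.* Create one duel for each pair of voters, and fix a proposal $p$. Pick a voter who wins at least half of her duels, and remove her along with everybody she beats. Repeat among the remaining voters. This yields a set $D$ of at most $\log_2(n+1)$ voters such that every other voter loses to a member of $D$.

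Now decide all duels between $D$ and the rest in favor of the rest. Every voter outside $D$ is strictly better off. For large $n$, these are more than $\theta n$ voters. ∎

Under external weights, a simple majority and the factor $2$ are enough [9]. Internal weights behave differently.

**Theorem 11.** *For every integer $C\ge1$, there is an instance with $n=200C^4$ voters in which, for every proposal $p$, at least $n/2+1$ voters $C$-prefer some common proposal $q$ to $p$.*

In particular, if $(\frac12+\varepsilon,C)$-Condorcet winners always exist, then $C=\Omega(\varepsilon^{-1/4})$.

The instance has two equal camps, with a duel between every two voters from different camps. One camp alone falls one vote short of a majority. A rival proposal must therefore recruit voters from the other camp without costing its own camp much. We show in Appendix A.1 that one of the camps can always do so.

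At simple majority, the factor thus has to depend on the size of the instance. Theorem 2 implies that a linear dependence suffices. The proof is in Appendix A.2.

**Theorem 12.** *Every instance on a median agenda has a $(\frac12,\min\{n+1,t\})$-Condorcet winner.*

## 6 Spatial Voting with Separable Preferences

Many issues ask for an amount rather than a yes or a no. Let proposals now be points of $\mathbb R^t$, and let voter $i$ have an ideal point $v_i$ and the cost
$$c_i(x)=\sum_{j=1}^t f_{i,j}(x_j).$$
Each $f_{i,j}$ is continuous, vanishes at $v_{i,j}$, and is non-decreasing as its argument moves away from $v_{i,j}$ in either direction. We call such costs *separable and single-peaked*. Our earlier definitions apply with $c_i$ in place of $d_i$. The case $f_{i,j}(x)=w_{i,j}|x-v_{i,j}|$ is the *personalized $L_1$* model of [12].

**Theorem 13.**

1. *For all separable single-peaked costs, there is a point $p\in\mathbb R^t$ against which every $q\in\mathbb R^t$ has average gain at most $\frac12$.*
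2. *In the personalized $L_1$ model with rational data, average gain at most $\frac12+\varepsilon$ can be achieved in time polynomial in the input size and $1/\varepsilon$.*
3. *In the personalized $L_1$ model, there is no $\beta>0$ for which $\beta$-plurality points exist in all dimensions.*

The proof, given in Appendix A.3, encodes each coordinate by threshold questions, which form a median agenda.

Part 1 also applies to squared Euclidean distances with personal weights. In that model, there is thus always a point from which no $\frac12+\varepsilon$ fraction of the voters can all reduce their distance by a factor larger than $\sqrt{1+1/(2\varepsilon)}$.

## 7 Conclusion and Future Work

With personal weights, issue-wise majority can be a very poor outcome. We showed that rescaling the ballots repairs it: no supermajority can then improve on the outcome by more than a constant factor. The rescaling can be found efficiently, and under logical constraints the required supermajority is exactly the quota at which issue-by-issue voting becomes consistent.

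Three questions remain open.

1. What is the best factor at $\theta=\frac12+\varepsilon$? Our bounds are $\Omega(\varepsilon^{-1/4})$ and $O(\varepsilon^{-1})$.
2. Can the guarantee of Theorem 2 be approached in polynomial time when $h=3$, with the critical sets given explicitly? Our proof of Lemma 9 needs all conflicts to be pairs.
3. Do two proposals suffice, in the sense of Condorcet winning sets [6, 14], to obtain a constant factor at simple majority?

## A Deferred Proofs

### A.1 No Constant Factor at Simple Majority

*Proof of Theorem 11.* Let $m:=100C^4$, and take two camps $A$ and $B$ of $m$ voters each. There is one *cross duel* for every pair in $A\times B$. In addition, each camp has two *special* voters with a duel between them. All other voters are *ordinary*.

Fix a proposal $p$, and let $x(i)$ be the number of cross duels that voter $i$ loses. Then $d_i(p)\ge x(i)$. There are $m^2$ cross duels, so by symmetry we may assume that
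$$\sum_{b\in B}x(b)\ge m^2/2.$$
Let $z$ be the number of voters $a\in A$ with $x(a)=0$. Let
$$E:=5C^2,\qquad L:=\{a\in A: x(a)\le E\}.$$
In each of three cases, we find a proposal $q$ that $m+1$ voters $C$-prefer to $p$. Duels that we do not mention are decided arbitrarily.

**Case 1: $z>2C$.** Every $b\in B$ has $x(b)\ge z>2C$. One of the two special voters of $A$ loses their duel; call her $a$. Let $q$ give $a$ all her duels, and give $B$ all other cross duels.

Then $d_a(q)=0<d_a(p)$. Every $b\in B$ has $d_b(q)\le2$, so $C\,d_b(q)<d_b(p)$. All of $B\cup\{a\}$ therefore $C$-prefer $q$.

**Case 2: $z\le2C$ and $|L|<m/(4C)$.** At least $m/3$ voters $b\in B$ have $x(b)\ge m/4$. Otherwise, the sum of the $x(b)$ would be less than $\frac m3\cdot m+\frac{2m}3\cdot\frac m4=\frac{m^2}2$.

Choose a set $H$ of $z+3$ ordinary voters among them. This is possible because $z+3\le5C\le m/3-2$. Let $q$ give the duel $(a,b)$ to $b$ if $b\in H$ and $a\notin L$, and to $a$ otherwise. Then:

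- Every $b\in H$ has $C\,d_b(q)=C|L|<m/4\le d_b(p)$.
- Every ordinary $a\in A\setminus L$ has $C\,d_a(q)=C(z+3)\le E<d_a(p)$.
- Every ordinary $a\in L$ with $x(a)>0$ has $d_a(q)=0<d_a(p)$.

These are at least $(z+3)+(m-2-z)=m+1$ voters.

**Case 3: $z\le2C$ and $|L|\ge m/(4C)$.** Let $B':=\{b\in B: x(b)<|L|/2\}$. Each voter in $B'$ beats more than half of $L$. The voters of $L$ lose at most $E|L|$ cross duels in total, so $|B'|\le2E$.

Choose a set $H$ of $2E+1$ ordinary voters $a\in A$ with $x(a)>0$. This is possible because $m-2-z\ge2E+1$. Let $q$ give $H$ all its duels, and give $B$ all other cross duels.

Every $a\in H$ has $d_a(q)=0<d_a(p)$. Every $b\in B\setminus B'$ has $d_b(q)\le2E+2\le12C^2$, and so
$$C\,d_b(q)\le12C^3<\frac m{8C}\le\frac{|L|}2\le d_b(p).$$
These are at least $(2E+1)+(m-2E)=m+1$ voters. ∎

### A.2 A Linear Factor at Simple Majority

*Proof of Theorem 12.* For the factor $n+1$, apply Lemma 1 to the proposal of Theorem 2, with $\alpha=\frac12$ and $\theta=\frac{n+1}{2n}$. Then $C=n+1$, and fewer than $(n+1)/2$ voters $C$-prefer any given rival. Their number is an integer, so it is at most $n/2$.

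For the factor $t$, let $\kappa$ be a positive integer. Apply Theorem 2 to the instance with weights $w_{i,j}^{\kappa}$, and write $d_i^{(\kappa)}$ for its distances. Since $X$ is finite, the same proposal $p$ is obtained for infinitely many $\kappa$.

Let $\mu_i(x)$ be the largest original weight of an issue on which $x$ overrules voter $i$, or $0$ if there is none. If voter $i$ $t$-prefers $q$ to $p$, then
$$\mu_i(q)\le d_i(q)<d_i(p)/t\le\mu_i(p).$$
Consequently,
$$\frac{d_i^{(\kappa)}(q)}{d_i^{(\kappa)}(p)}\le t\left(\frac{\mu_i(q)}{\mu_i(p)}\right)^{\kappa}\longrightarrow0,$$
so her gain tends to $1$. The total gain is at most $n/2$ for infinitely many $\kappa$. Hence there are at most $n/2$ such voters. ∎

### A.3 Separable Single-Peaked Costs

*Proof of Theorem 13.* Let $Q$ be the smallest axis-parallel box containing all ideal points. If $Q$ is a single point, that point has cost zero for everybody, so assume otherwise. Moving a rival to the nearest point of $Q$ increases nobody's cost. It therefore suffices to consider rivals in $Q$.

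Take a finite grid $Y=Y_1\times\dots\times Y_t\subseteq Q$ that contains all ideal points. For consecutive values $y<y'$ of $Y_j$, create the binary issue "is $x_j\ge y'$?". Voter $i$ answers according to $v_i$ and gives this issue the weight $|f_{i,j}(y')-f_{i,j}(y)|$.

Grid points correspond exactly to the answer vectors in which a yes at one threshold implies a yes at the preceding one. These are 2-CNF constraints, so the agenda is median. By telescoping, the distance of voter $i$ from a grid point $x$ equals $c_i(x)$. Voters whose weights are all zero have no gain on the grid and can be left out. Theorem 2 thus gives a point of $Y$ against which every grid point has average gain at most $\frac12$.

**Part 1.** Take grids $Y^{(k)}$ whose mesh tends to zero, with resulting points $p^{(k)}$. Pass to a subsequence along which $p^{(k)}\to p$. Given $q\in Q$, choose $q^{(k)}\in Y^{(k)}$ with $q^{(k)}\to q$.

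If $c_i(p)>0$, then $g_i(p^{(k)},q^{(k)})\to g_i(p,q)$ by continuity. If $c_i(p)=0$, then $g_i(p,q)=0$. In both cases,
$$g_i(p,q)\le\liminf_k g_i(p^{(k)},q^{(k)}).$$
So the average gain of $q$ is at most $\frac12$.

**Part 2.** Take $Y_j=\{v_{1,j},\dots,v_{n,j}\}$ and apply Theorem 8 to the resulting instance, which has at most $nt$ issues. In the personalized $L_1$ model, every $c_i$ is affine on each cell of this grid. Hence $g_i(p,\cdot)$ is convex on each cell, and the total gain over $Q$ is maximized at a grid point. The guarantee against grid points therefore holds against all of $\mathbb R^t$.

**Part 3.** View the instance of Theorem 11 as a personalized $L_1$ instance with ideal points in $\{\pm1\}^t$. For $q\in\{\pm1\}^t$, we have $c_i(q)=2d_i(q)$.

Given $p\in\mathbb R^t$, let $\hat p\in\{\pm1\}^t$ be its sign vector, with zeros rounded arbitrarily. If $\hat p_j\ne v_{i,j}$, then $|p_j-v_{i,j}|\ge1$. Hence $c_i(p)\ge d_i(\hat p)$.

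By Theorem 11, there is a $q\in\{\pm1\}^t$ such that a strict majority of the voters have $C\,d_i(q)<d_i(\hat p)$. These voters satisfy $c_i(q)<\frac2C\,c_i(p)$. So there is no $\beta$-plurality point for $\beta\ge2/C$, and $C$ is arbitrary. ∎
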